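\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Av}{\mathrm{Av}}

\begin{document}

\title{Molino's conjecture for singular Finsler foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the closures of the leaves of a singular Finsler foliation on a complete Finsler manifold form a singular Finsler foliation. This extends to all Finsler metrics the solution of Molino's conjecture, due to Alexandrino for foliations with sections and to Alexandrino and Radeschi for riemannian metrics.

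We also study the question of Alexandrino, Alves and Javaloyes whether such a foliation is riemannian for some metric. It always is, outside a locally finite family of closed leaves, and these leaves cannot be put back in general. If the codimension is at least two, they can be put back after a $C^1$ change of the smooth structure. The reason is a rigidity theorem: in codimension at least two, a singular Finsler foliation of a Minkowski space having the origin as a leaf is riemannian for an inner product.
\end{abstract}

\maketitle

\section{Introduction}

This section fixes the terminology and presents the main results, Theorems \ref{teo-metric}, \ref{teo-Molino} and \ref{teo-rigid}.

Throughout, $(M,F)$ is a connected Finsler manifold of dimension $n$. We do not assume that $F$ is reversible, and \emph{complete} means forward and backward complete. A vector $v\neq0$ is \emph{orthogonal} to a submanifold if $g_v(v,\cdot)$ vanishes on its tangent space, where $g_v$ is the fundamental tensor.

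\begin{dfn}
A partition $\F$ of $M$ into connected immersed submanifolds, the \emph{leaves}, is a \emph{singular Finsler foliation} (s.F.f.) if the following hold.
\begin{enumerate}
\item $\F$ is a \emph{singular foliation}: every vector tangent to a leaf extends to a smooth vector field tangent to all leaves. Such fields are called \emph{vertical}.
\item A geodesic that is orthogonal to a leaf at one time is orthogonal to the leaves at all times.
\end{enumerate}
When $F$ is the norm of a riemannian metric, $\F$ is a \emph{singular riemannian foliation} (s.r.f.) and the metric is \emph{adapted} to $\F$.
\end{dfn}

Molino \cite{Molino} conjectured that the closures of the leaves of a s.r.f. form a s.r.f. Alexandrino \cite{Alex} proved this for foliations with sections. After further partial results \cite{AL,AR0}, Alexandrino and Radeschi \cite{AR} proved it for every s.r.f. on a complete riemannian manifold. Their proof linearizes the foliation along a leaf closure by means of the normal exponential map. In Finsler geometry this map is not smooth at the zero section.

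Singular Finsler foliations were introduced by Alexandrino, Alves and Javaloyes \cite{AAJ}, who asked: \emph{does every s.F.f. admit an adapted riemannian metric?} For regular foliations the answer is yes, by work of J\'ozefowicz--Wolak, Miernowski--Mozgawa and Popescu--Popescu (see the references in \cite{AAJ}). In the singular case, \cite{AAJ} gives a positive answer for Randers metrics when the leaves are locally closed. We also recall, without a precise reference, work of Alexandrino, Alves and Mar\c{c}al on $(\alpha,\beta)$-metrics, in which Molino's conjecture is deduced for those s.F.f. that are already known to be riemannian.

Our results need no hypothesis on the metric or on the closedness of the leaves. The only obstruction lies in the following leaves.

\begin{dfn}
Let $\Sigma_k$ be the union of the leaves of dimension $k$. A leaf of dimension $k$ is \emph{isolated} if it is an open subset of $\Sigma_k$. We denote by $Z$ the union of the isolated leaves.
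\end{dfn}

\begin{teo}\label{teo-metric}
Let $\F$ be a s.F.f. on a complete Finsler manifold $M$. Then
\begin{enumerate}
\item[a)] the isolated leaves are closed and embedded, and they form a locally finite family;
\item[b)] $M\setminus Z$ carries a complete riemannian metric adapted to $\F$.
\end{enumerate}
\end{teo}

Together with \cite{AR}, this gives Molino's conjecture in Finsler geometry.

\begin{teo}\label{teo-Molino}
Let $\F$ be a s.F.f. on a complete Finsler manifold $(M,F)$. Then $\{\overline L\}_{L\in\F}$ is a partition of $M$, and it is a s.F.f. on $(M,F)$.
\end{teo}

One cannot replace $M\setminus Z$ by $M$ in Theorem \ref{teo-metric}. The following elementary example shows this, and answers the question of \cite{AAJ}, as posed, in the negative.

\begin{ex}\label{ex}
Let $F$ be a reversible, non-euclidean Minkowski norm on $\R^n$. The origin and the spheres $\{F=c\}$ form a s.F.f., whose orthogonal geodesics are the lines through the origin. Suppose there is an adapted riemannian metric, possibly smooth only for another smooth structure with the same underlying $C^1$ structure. Near $0$, the distance $\rho$ from $0$ is constant on the leaves. Moreover $\rho(tx)/t\to\sqrt{q(x)}$ as $t\to0^+$, where $q$ is a positive definite quadratic form. Hence $q$ is constant on $\{F=1\}$, a contradiction.
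\end{ex}

In higher codimension there are no examples of this kind.

\begin{teo}\label{teo-rigid}
Let $\F$ be a s.F.f. on a complete Finsler manifold $M$, all of whose leaves have codimension at least two.
\begin{enumerate}
\item[a)] If $M$ is a Minkowski space and $\{0\}$ is a leaf, then some inner product is adapted to $\F$.
\item[b)] In general, $M$ has a second smooth structure in which $\F$ is a s.r.f. for a complete riemannian metric. This structure agrees with the given one on $M\setminus Z$, and both define the same $C^1$ structure on $M$.
\end{enumerate}
\end{teo}

By Example \ref{ex}, both items fail in codimension one.

A leaf $L$ of maximal dimension is \emph{equifocal} if, for every basic orthogonal field $v$ along a connected open subset of $L$, the map $x\mapsto\exp_x(v)$ has constant rank and takes values in one leaf. This property was proved for s.r.f. in \cite{AT}, for certain Randers metrics in \cite{AAJ}, and for fibers of analytic maps in \cite{AAJ2}. Our methods give it in general.

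\begin{cor}\label{cor-equifocal}
On a complete Finsler manifold, the leaves of maximal dimension of a s.F.f. are equifocal.
\end{cor}

\begin{rem}
Two natural statements are not proved here. We do not know whether the change of smooth structure in Theorem \ref{teo-rigid} b) can be avoided. We also do not settle the strong Molino conjecture \cite[Conjecture 9.9]{AC} on the smoothness of the Molino sheaf, which to our knowledge is open even for s.r.f. Note that the riemannian case of Theorem \ref{teo-Molino} is quoted from \cite{AR} and is not reproved.
\end{rem}

\begin{rem}
We work in the cotangent bundle, a point of view developed for s.r.f. by Nahari and Strobl \cite{NS}. Averaging fundamental tensors is the method of the regular case. Here we average only over differentials of distance functions from nearby leaves, which keeps the average smooth at singular points. A reduction to Minkowski spaces appears in the slice theorem of \cite{AAJ}. The proof of Theorem \ref{teo-rigid} a) uses Andrews' theorem on the affine normal flow \cite{Andrews} and the averaging operator of Lytchak and Radeschi \cite{LR}. Lemma \ref{lem-det} was suggested by Wilking's theorem on dual foliations \cite{Wilking}.
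\end{rem}

Section \ref{sec-facts} collects the facts about s.F.f. that we need. Theorems \ref{teo-metric}, \ref{teo-Molino} and \ref{teo-rigid} are proved in Sections \ref{sec-metric}, \ref{sec-Molino} and \ref{sec-rigid}, and Corollary \ref{cor-equifocal} in Section \ref{sec-cor}.

\section{Facts about s.F.f.}\label{sec-facts}

Let $\F$ be, for the moment, any singular foliation of $M$, and let $L_x$ be the leaf through $x$. The leaves are the orbits of the group $\G$ generated by the flows of compactly supported vertical fields. The function $\dim L_x$ is lower semicontinuous. A function on an open set is \emph{basic} if it is locally constant along the leaves. A set is \emph{saturated} if it is a union of leaves.

Let $\pi:T^*M\to M$ be the projection and $X_K$ the hamiltonian field of a function $K$. For a vector field $W$ put $\widehat W(\xi)=\xi(W)$, so that the flow of $X_{\widehat W}$ is the cotangent lift of the flow of $W$. The \emph{conormal set}
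\[
N=\bigcup_{L\in\F}\nu^*L=\{\xi\in T^*M:\ \widehat W(\xi)=0\text{ for all vertical }W\}
\]
is closed and $\G$-invariant. Its fiber $N_x$ is the annihilator of $T_xL_x$.

\begin{dfn}
A smooth function $K$ on an open subset of $T^*M$ is \emph{admissible} if every integral curve of $X_K$ that meets $N$ is contained in $N$. A \emph{characteristic} is an integral curve in $N$ of $X_K$, where $K$ vanishes on $N$. A \emph{cometric} is a smooth function on $T^*M$ that is a positive semidefinite quadratic form on each fiber.
\end{dfn}

Thus a riemannian metric is adapted if and only if its cometric is admissible.

\begin{lema}\label{lem-adm}
\begin{enumerate}
\item[a)] Admissibility is a local property. It is preserved by linear combinations, products and $C^1_{\rm loc}$ limits, hence by differentiation and integration with respect to parameters.
\item[b)] Let $\Psi$ be a diffeomorphism between open subsets of $T^*M$ that multiplies the symplectic form by a constant, with $\Psi(\xi)\in N$ if and only if $\xi\in N$. If $K$ is admissible, so is $K\circ\Psi$.
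\item[c)] If $K$ vanishes on $N$, then $X_K$ is tangent to every lagrangian submanifold contained in $N$, and $K$ is admissible. Each characteristic lies over one leaf, and admissible functions are constant on characteristics.
\item[d)] $f\circ\pi$ is admissible if and only if $f$ is basic.
\end{enumerate}
\end{lema}

\begin{proof}
We use the theorem of Bony and Brezis \cite[Theorem 8.5.11]{Hormander}. It says that a smooth field $X$ leaves a closed set $N$ invariant, in both time directions, if and only if $du_z(X)=0$ whenever $z\in N$ and $u$ is a $C^2$ function whose restriction to $N$ has a local maximum at $z$. So $K$ is admissible if and only if, for each $z\in N$, the covector $dK_z$ lies in a certain linear subspace. This gives a). Item b) is clear.

For c), note that $X_K$ is tangent to any lagrangian submanifold on which $K$ vanishes, in particular to each $\nu^*L$. The set of times at which an integral curve lies in $N$ is closed, and the set of times at which it lies in a given $\nu^*L$ is open. So a curve that meets $\nu^*L$ stays in it. If $K'$ is admissible, then $X_{K'}K=0$ on $N$, hence $X_KK'=0$ on $N$.

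For d), the flow of $X_{f\circ\pi}$ translates the fibers by multiples of $df$.
\end{proof}

In particular, an admissible function that is changed outside $N$ remains admissible.

\begin{lema}\label{lem-kernel}
Let $\Lambda\subset N$ be a lagrangian submanifold and let $z\in\Lambda$ lie over $x$. Then $\ker(d\pi|_{T_z\Lambda})\subset N_x$. The dimension of this kernel is constant along the characteristics in $\Lambda$.
\end{lema}

\begin{proof}
Let $\eta\in T_x^*M$ be tangent to $\Lambda$ at $z$. For vertical $W$ we have $\eta(W)=d\widehat W(\eta)=0$, so $\eta\in N_x\subset T_z\nu^*L_x$. The space $T_z\Lambda\cap T_z\nu^*L_x$ contains every $X_{\widehat W}(z)$, so $d\pi$ maps it onto $T_xL_x$. Therefore
\[
\dim(T_z\Lambda\cap T_z\nu^*L_x)=\dim L_x+\dim\ker(d\pi|_{T_z\Lambda}).
\]
If $K$ vanishes on $N$, then $X_K$ is tangent to both $\Lambda$ and $\nu^*L_x$. So its flow preserves the left side, as well as $\dim L_x$.
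\end{proof}

From now on $\F$ is a s.F.f. on a complete Finsler manifold. Let $F^*$ be the dual norm and $H=\frac12(F^*)^2$. The flow $\Phi_t$ of $X_H$ on $T^*M\setminus0$ corresponds to the geodesic flow under the Legendre transformation. Condition (2) in the definition of a s.F.f. says exactly that \emph{$H$ is admissible}. In particular $F^*|_N$ is $\G$-invariant. Put $e=\pi\circ\Phi_1$ and $e(0_x)=x$.

\begin{cor}\label{cor-focal}
Let $\Lambda\subset N\setminus0$ be lagrangian, let $t\in\R$, and let $z(s)$ be a characteristic in $\Lambda$. Then $\pi\Phi_t(z(s))$ stays in one leaf, and the rank of $\pi\circ\Phi_t|_\Lambda$ at $z(s)$ is constant.
\end{cor}

\begin{proof}
If $K$ vanishes on $N$, so does $K\circ\Phi_{-t}$. Hence $\Phi_t(z(s))$ is a characteristic in the lagrangian $\Phi_t(\Lambda)\subset N$. Apply Lemmas \ref{lem-adm} c) and \ref{lem-kernel}.
\end{proof}

\begin{lema}\label{lem-dist}
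If $C$ is closed and saturated, then $d(C,\cdot)$ and $d(\cdot,C)$ are constant on the leaves. The closures of the leaves form a partition of $M$.
\end{lema}

\begin{proof}
Let $c(s)$ be an integral curve of a vertical field, outside $C$. A shortest geodesic from $C$ to $c(s_0)$ starts orthogonally to a leaf, so it ends orthogonally to the leaf of $c(s_0)$. By the first variation formula, $d(C,c(s))\le d(C,c(s_0))+o(|s-s_0|)$. As this holds for every $s_0$, the locally Lipschitz function $d(C,c(s))$ is constant. The same argument applies to $d(\cdot,C)$.

Each $\overline L$ is $\G$-invariant, hence saturated. If $q\in\overline L$, then $d(\overline{L_q},\cdot)$ is constant on $\overline L$ and vanishes at $q$. So $\overline{L_q}=\overline L$.
\end{proof}

We call a $1$-form on an open set \emph{horizontal} if it is closed and takes values in $N\setminus0$. Let $DH$ and $D^2H$ denote derivatives along the fibers of $T^*M$.

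\begin{lema}\label{lem-osc}
Let $\alpha$ be a horizontal form on $U$. Then $F^*(\alpha)$ is basic, the lifted flow of the vector field $DH(\alpha)$ preserves $N$, and
\[
Q_\alpha(\eta)=D^2H(\alpha)[\eta,\eta]
\]
is a positive definite admissible cometric on $U$. In particular $\F|_U$ is a s.r.f., and the flow of $DH(\alpha)$ maps connected pieces of leaves into leaves.
\end{lema}

\begin{proof}
By Lemma \ref{lem-adm} b), the function $\eta\mapsto H(\alpha+t\eta)$ is admissible for $t\ne0$, wherever it is smooth. By Lemma \ref{lem-adm} a), its derivatives of order $0$, $1$ and $2$ at $t=0$ are admissible. These are $H(\alpha)\circ\pi$, $\widehat{DH(\alpha)}$ and $Q_\alpha$. A local diffeomorphism whose lift preserves $N$ maps vertical fields to vertical fields, which gives the last assertion.
\end{proof}

We will quote the following two results.

\begin{teo}[Molino {\cite[Chapter 6]{Molino}}]\label{teo-strata}
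For a s.r.f., each $\Sigma_k$ is locally an embedded submanifold. This is a local statement and does not require completeness.
\end{teo}

\begin{teo}[Alexandrino and Radeschi \cite{AR}]\label{teo-AR}
The closures of the leaves of a s.r.f. on a complete riemannian manifold are embedded submanifolds and form a s.r.f.
\end{teo}

\section{Proof of Theorem \ref{teo-metric}}\label{sec-metric}

We call $\xi\in N_q\setminus0$ \emph{nonfocal} if $e|_{\nu^*L_q}$ is a local diffeomorphism at $\xi$. In that case $\Phi_1$ maps a neighborhood of $\xi$ in $\nu^*L_q$ onto the graph of a horizontal form defined near $e(\xi)$. By Corollary \ref{cor-focal}, the set of nonfocal covectors is $\G$-invariant.

Fix $p\in\Sigma_k$. The flows of $k$ vertical fields give coordinates $\R^k\times\R^{n-k}$ centered at $p$ in which the unit discs parallel to $\R^k$ lie in leaves. Let $P_q$ be the disc through $q$. If $q\in\Sigma_k$, then $P_q$ is open in $L_q$.

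\begin{lema}\label{lem-short}
\begin{enumerate}
\item[a)] There are a neighborhood $U$ of $p$ and $\delta>0$ such that every $\xi\in N$ over $U\cap\Sigma_k$ with $0<F^*(\xi)\le\delta$ is nonfocal.
\item[b)] Let $q_j\in\Sigma_k$ and $y_j\notin P_{q_j}$ both converge to $p$. Then, for large $j$, $y_j=e(\xi_j)$ with $\xi_j\in\nu^*P_{q_j}\setminus0$ and $\xi_j\to0_p$.
\end{enumerate}
\end{lema}

\begin{proof}
a) Otherwise there are focal covectors $\xi_j\to0_p$ over points of $\Sigma_k$. Dilate the coordinates about $\pi(\xi_j)$, and multiply the metric, by the factor $1/F^*(\xi_j)$. The metrics converge smoothly to the Minkowski norm $F_p$, the discs converge to $\R^k$, and a subsequence of the $\xi_j$ converges to a unit conormal of $\R^k$. The limit endpoint map $(x,\xi)\mapsto x+DH_p(\xi)$ is a local diffeomorphism on $\nu^*\R^k\setminus0$, because $D^2H_p$ is positive definite. This is a contradiction.

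b) Take a shortest geodesic from $\overline{P_{q_j}}$ to $y_j$. Its length tends to $0$, so it starts in the interior of the disc, and orthogonally to it.
\end{proof}

\begin{prop}\label{prop-Z}
A point $p$ lies outside $Z$ if and only if there is a horizontal form near $p$. The set $Z$ is closed, and near each $p\in Z$ it coincides with $P_p$.
\end{prop}

\begin{proof}
Let $df$ be horizontal near $p\in\Sigma_k$. By Lemma \ref{lem-osc}, the integral curve of $DH(df)$ through $p$ lies in $\Sigma_k$. The function $f$ increases strictly along this curve, but it takes only countably many values on $L_p$. So $L_p$ is not isolated.

Conversely, if $L_p$ is not isolated, there are points $q_j\in\Sigma_k\setminus L_p$ converging to $p$, because $\G$ is transitive on $L_p$. Lemma \ref{lem-short} with $y_j=p$ gives a horizontal form near $p$. It follows that $Z$ is closed. Finally, Lemma \ref{lem-short} with $q_j=p$ gives horizontal forms near all points that are close to $p$ and not in $P_p$.
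\end{proof}

This proves item a) of the theorem. It also shows, with Lemma \ref{lem-osc}, that $\F$ is locally a s.r.f. on $M\setminus Z$. These local metrics cannot be glued by an arbitrary partition of unity, since they have different restrictions to $N$. We average them instead.

\begin{prop}\label{prop-Gp}
For each $p\notin Z$ there is an admissible cometric $G_p$ on $M$ that is positive definite at $p$ and whose support lies over $\G C$, for some compact set $C\subset M\setminus Z$.
\end{prop}

\begin{proof}
Let $k=\dim L_p$, and take $U$ and $\delta$ as in Lemma \ref{lem-short} a). Shrink $U$ so that $C=\overline U$ is compact and disjoint from $Z$, and all leaves meeting $U$ have dimension at least $k$. By Theorem \ref{teo-strata} we may also assume that $U\cap\Sigma_k$ is a submanifold, of dimension $k+c$. Here $c\ge1$, because $L_p$ is not isolated. Shrink $\delta$ so that $U$ contains the forward ball of radius $3\delta$ about $p$.

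Put $B=\overline{L_p}$. If $d(B,y)\le2\delta$, then $d(p,\overline{L_y})\le2\delta$ by Lemma \ref{lem-dist}. Hence
\begin{equation}\label{eq-tube}
\{y:\ d(B,y)\le2\delta\}\subset\G U .
\end{equation}

The set $\Sigma=\G U\cap\Sigma_k$ is a submanifold, on which $\F$ is a regular foliation of codimension $c$. The norm on $T_xM/T_xL_x$ dual to $F^*|_{N_x}$ is $\G$-invariant. So the density on $T_x\Sigma/T_xL_x$ that gives volume one to the unit ball is a holonomy invariant transverse density.

Consider the manifold
\[
\mathcal E=\{\xi\in N:\ \pi(\xi)\in\Sigma,\ 0<F^*(\xi)<\delta\}
\]
of dimension $n+c$. It is foliated by the $n$-dimensional manifolds $\mathcal E\cap\nu^*L$, and the transverse density pulls back to it. Every element of $\mathcal E$ can be moved by $\G$ to lie over $U$, so it is nonfocal. Thus $e:\mathcal E\to M$ is a submersion whose fibers are complementary to this foliation. Each fiber therefore inherits a measure $\mu$, which is preserved by holonomy.

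By Lemma \ref{lem-short} b) there is $\xi_0\in\mathcal E$ with $e(\xi_0)=p$ and $d(p,\pi(\xi_0))<\delta$. Choose a smooth $\chi_1\ge0$ with compact support in $(0,\delta)$ and $\chi_1(F^*(\xi_0))>0$. Define on $\mathcal E$
\[
\chi(\xi)=\chi_1(F^*(\xi))\,\max\{0,\ \delta-d(B,\pi(\xi))\}.
\]
By \eqref{eq-tube} and semicontinuity, the set of $q\in\Sigma$ with $d(B,q)\le\delta$ is closed in $M$. So $\operatorname{supp}\chi$ is closed in $T^*M$. Since $\Phi_1$ is a diffeomorphism of $T^*M\setminus0$ preserving $F^*$, the map $e$ is proper on $\operatorname{supp}\chi$. For $\eta\in T_y^*M$ put
\[
G_p(\eta)=\int_{e^{-1}(y)}\chi(\xi)\,D^2H(\Phi_1\xi)[\eta,\eta]\,d\mu(\xi).
\]
This is positive semidefinite everywhere and positive definite at $p$. It vanishes if $d(B,y)>2\delta$, so by \eqref{eq-tube} its support is as required.

It remains to show that $G_p$ is smooth and admissible near a given $y_0$. Let $Y$ be a relatively compact open subset of $e^{-1}(y_0)$ that contains $e^{-1}(y_0)\cap\operatorname{supp}\chi$. Lift the radial paths of a small ball $O$ about $y_0$ to the leaves of $\mathcal E$. This gives an open embedding $\sigma:Y\times O\to\mathcal E$ such that $e(\sigma(z,y))=y$, each $\sigma(z,\cdot)$ stays in one leaf, and each $\sigma(\cdot,y)$ preserves $\mu$. By properness, after shrinking $O$, the image of $\sigma$ contains $e^{-1}(O)\cap\operatorname{supp}\chi$. Each $\alpha_z=\Phi_1\circ\sigma(z,\cdot)$ is a horizontal form on $O$, and over $O$ we have
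\[
G_p=\int_Y\max\{0,\ \delta-d(B,\pi(z))\}\ \chi_1(F^*(\alpha_z))\ Q_{\alpha_z}\,d\mu(z).
\]
So $G_p$ is smooth, and it is admissible by Lemmas \ref{lem-osc} and \ref{lem-adm}.
\end{proof}

The next lemma takes care of completeness.

\begin{lema}\label{lem-complete}
Let $\F$ be a singular foliation on a manifold $M'$ and let $u:M'\to\R$ be smooth and proper. Suppose that for each $p$ there is an admissible cometric $G_p$, positive definite at $p$, such that $G_p(du_x)$ is bounded on $\{x: du_x\in N\}$. Then $M'$ has a complete adapted metric.
\end{lema}

\begin{proof}
Choose countably many $p_i$ so that at every point some $G_{p_i}$ is positive definite. If the numbers $\epsilon_i>0$ are small enough, then $G=\sum\epsilon_iG_{p_i}$ converges in $C^\infty_{\rm loc}$, and $G(du_x)\le\frac12$ whenever $du_x\in N$. The cometric $G$ is admissible and positive definite.

If $du_x\in N$, put $G^x=G$ near $x$. Otherwise choose a vertical field $W$ with $du(W)=1$ near $x$, and put
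\[
G^x(\eta)=G\big(\eta-\eta(W)\,du\big)+\tfrac12\eta(W)^2 .
\]
In both cases $G^x$ is positive definite, equals $G$ on $N$, and satisfies $G^x(du)<1$ near $x$. Gluing the $G^x$ by a partition of unity gives a cometric with the same three properties. It is admissible because it equals $G$ on $N$. The corresponding metric is complete because $u$ is proper and $1$-Lipschitz.
\end{proof}

\textbf{Proof of the theorem.} Fix $o\in M$ and put $u_0=d(o,\cdot)+1/d(\cdot,Z)$, where the second term is zero if $Z$ is empty. This function is proper and locally Lipschitz on $M\setminus Z$, and $F^*(du_0)\le1+d(\cdot,Z)^{-2}$ almost everywhere. Since $F^*$ is convex on the fibers, mollifying gives a smooth proper function $u$ with
\[
F^*(du)\le2+d(\cdot,Z)^{-2}.
\]
The right side is basic, so it is bounded on the set $\G C$ of Proposition \ref{prop-Gp}. The ratio $G_p/H$ on $N\setminus0$ is $\G$-invariant and vanishes outside $\pi^{-1}(\G C)$, so it is bounded too. Now Lemma \ref{lem-complete} gives item b). \qed

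\section{Proof of Theorem \ref{teo-Molino}}\label{sec-Molino}

By Lemma \ref{lem-dist}, the closures form a partition $\overline\F$ of $M$. Isolated leaves are closed, so the closure of any other leaf is contained in $M\setminus Z$. By Theorems \ref{teo-metric} and \ref{teo-AR}, the elements of $\overline\F$ are closed embedded submanifolds, and $\overline\F$ is a singular foliation on $M\setminus Z$.

A vector tangent to $\overline\F$ at a point of $M\setminus Z$ extends to a field tangent to $\overline\F$ with compact support in $M\setminus Z$. A vector tangent to $\overline\F$ at a point of $Z$ is tangent to $\F$, so it extends to a vertical field of $\F$. Such a field is tangent to $\overline\F$, because its flow preserves every $\overline L$. Hence $\overline\F$ is a singular foliation on $M$.

Let $\gamma$ be a geodesic and let $I$ be the set of times at which it is orthogonal to $\overline\F$. This set is closed, since the conormal set of $\overline\F$ is closed. Let $t_0\in I$ and $B=\overline{L_{\gamma(t_0)}}$. Short orthogonal geodesics minimize the distance from a closed embedded submanifold \cite{AJ}. So for $t>t_0$ close to $t_0$, the segment $\gamma|_{[t_0,t]}$ has length $d(B,\gamma(t))$. By Lemma \ref{lem-dist}, $d(B,\cdot)$ is constant on $\overline{L_{\gamma(t)}}$. Thus the segment is a shortest curve from $\gamma(t_0)$ to $\overline{L_{\gamma(t)}}$, and $t\in I$. For $t<t_0$ we use $d(\cdot,B)$ in the same way. So $I$ is also open, and it is either empty or $\R$. \qed

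\section{Proof of Theorem \ref{teo-rigid}}\label{sec-rigid}

\subsection{Minkowski spaces}

Let $\F$ be a s.F.f. on a Minkowski space $(V,F)$ of dimension $m$. We assume that $\{0\}$ is a leaf and that all leaves have codimension at least two. If $m=2$ the leaves are points and there is nothing to prove, so let $m\geq 3$.

Put $\phi=\frac12F^2$, $\ell=d\phi$ and $g=D^2\phi$. Then $\ell:V\setminus0\to V^*\setminus0$ is a diffeomorphism with inverse $DH$, and
\[
\Phi_t(x,\xi)=(x+t\ell^{-1}(\xi),\,\xi).
\]
The function $F=d(0,\cdot)$ is basic, so $\ell$ is a horizontal form on $V\setminus0$, and $DH(\ell)$ is the Euler field. By Lemma \ref{lem-osc}, the metric $g$ is adapted on $V\setminus0$, and $N$ is invariant under $(x,\xi)\mapsto(\lambda x,\xi)$ for $\lambda>0$. Let $N^\xi=\{x:(x,\xi)\in N\}$. Let $\F^*$ be the singular foliation of $V^*$ formed by $\{0\}$ and the images of the other leaves under $\ell$.

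\begin{lema}\label{lem-dual}
Under the identification $T^*V^*=V\times V^*$, the conormal set of $\F^*$ is $N$. In particular each $N^\xi$ is a linear subspace, and $\F$ and $\F^*$ have the same characteristics.
\end{lema}

\begin{proof}
Over $\xi=0$ both sets equal $V$. Let $\xi=\ell(y)\ne0$. The conormal space of $\F^*$ at $\xi$ is $g_y^{-1}N_y$, so we must prove that $N^\xi=g_y^{-1}N_y$.

Let $x\in N^\xi$. Applying $\Phi_{1/s}$ and rescaling, we get $(y+sx,\xi)\in N$ for $s>0$. For vertical $W$ this means $\xi(W(y+sx))=0$, so $\xi(DW_y\,x)=0$. Differentiating $d\phi(W)=0$ at $y$ in the direction $x$ now gives $g_y(x,W(y))=0$. So $x\in g_y^{-1}N_y$.

Conversely, let $\eta\in N_y$, so that $(y,\xi-s\eta)\in N$. Applying $\Phi_{-1}$ and rescaling, we get
\[
\Big(\frac{y-\ell^{-1}(\xi-s\eta)}{s},\ \xi-s\eta\Big)\in N
\]
for small $s>0$. Letting $s\to0$ gives $(g_y^{-1}\eta,\xi)\in N$.
\end{proof}

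\begin{lema}\label{lem-eigen}
Let $f$ be a smooth basic function on an open subset of $V\setminus0$.
\begin{enumerate}
\item[a)] The characteristic polynomial of $g^{-1}D^2f$ is basic.
\item[b)] At each point $x$, the subspaces $N^{df_x+t\ell(x)}$, $t\in\R$, span $V$.
\item[c)] If $df\neq0$, the characteristic polynomial of $D^2H(df)\,D^2f$ is basic.
\end{enumerate}
\end{lema}

\begin{proof}
Both endomorphisms are diagonalizable over $\R$. The graph $\Lambda_t$ of $d(f+t\phi)$ is a lagrangian contained in $N$. The integral curves of vertical fields lift to characteristics in $\Lambda_t$.

The differential of the projection $\Lambda_t\to V^*$ has kernel $\ker(D^2f+tg)$. By Lemma \ref{lem-kernel} applied to $\F^*$, the dimension of this kernel is constant along the leaves, which gives a). By the same lemma the kernel lies in $N^{df_x+t\ell(x)}$. These kernels are the eigenspaces of $g^{-1}D^2f$, so they span $V$, which gives b).

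The differential of $\pi\circ\Phi_t|_{\Lambda_0}$ is $I+tD^2H(df)D^2f$. So c) follows from Corollary \ref{cor-focal}.
\end{proof}

Fix a Lebesgue measure on $V$ and put $a=\log\det g$. This function is homogeneous of degree zero. The next lemma is the step that fails in codimension one.

\begin{lema}\label{lem-det}
The function $a$ is basic.
\end{lema}

\begin{proof}
Call $x\neq0$ \emph{regular} if the dimension of the leaves is constant near $x$. The regular points form an open, dense, saturated set. At a regular point $x$, every element of $N_x$ is the differential of a local basic function.

Put $b(x,\xi)=a(x)-a(\ell^{-1}\xi)$. Let $f$ be basic with $df\ne0$. Where $D^2f$ is invertible,
\[
\exp b(x,df_x)=\frac{\det\big(D^2H(df)\,D^2f\big)}{\det(g^{-1}D^2f)},
\]
which is basic by Lemma \ref{lem-eigen}. Replacing $f$ by $f+t\phi$ and letting $t\to0$, we see that $b(x,df_x)$ is basic without the invertibility assumption. If $K$ vanishes on $N$, then $X_K$ is tangent to the graph of $df$ and projects to vectors tangent to the leaves. Hence $b$ is constant along every characteristic $(x(s),\xi(s))$ with $x(s)$ regular and $\xi(s)\ne0$.

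Let $x$ be regular and let $\xi=\ell(y)\in N_x\setminus0$. Along a characteristic, $x$ and $y$ stay in their leaves. Lifts of vertical fields of $\F$ move $x$ to any point of $L_x$, and lifts of vertical fields of $\F^*$ move $y$ to any point of $L_y$. As $a(x)-a(y)$ does not change, the function
\[
\beta(x)=\sup_{L_x}a-a(x)
\]
satisfies $\beta(x)=\beta(y)$. So, for each $\xi\neq0$, the function $\beta$ is constant on the regular points of $N^\xi$.

By Lemma \ref{lem-dist}, $\beta$ is locally Lipschitz on $V\setminus0$. Let $x$ be a regular point at which it is differentiable. Since $\dim N_x\ge2$, there is a local basic function $f$ such that $df_x$ and $\ell(x)$ are linearly independent. Then each $\xi_t=df_x+t\ell(x)$ is nonzero and $x\in N^{\xi_t}$, so $d\beta_x$ vanishes on $N^{\xi_t}$. By Lemma \ref{lem-eigen} b), $d\beta_x=0$. Thus $\beta$ is locally constant on the regular set, and $a$ is constant on the leaves of this set. By density, $a$ is killed by every vertical field.
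\end{proof}

Let $S=\{F=1\}$, with the metric $g_S$ induced by $g$. The metric $g=dF^2+F^2g_S$ is a cone, and its geodesics project to reparametrized geodesics of $S$. Since homotheties preserve $\F$, it follows that $\F|_S$ is a s.r.f.

\begin{lema}\label{lem-av}
The orthogonal projection $\Av$ of $L^2(S)$ onto the closure of the smooth basic functions restricts to a continuous projection of $C^\infty(S)$ onto the smooth basic functions.
\end{lema}

\begin{proof}
The Laplacian of the Hessian metric $g$ is
\[
\Delta f=\operatorname{tr}(g^{-1}D^2f)-\tfrac12g^{-1}(da,df).
\]
For basic $f$, the first term is basic by Lemma \ref{lem-eigen}. The second is basic by Lemma \ref{lem-det}, because $g^{-1}|_N$ is $\G$-invariant. Taking $f$ homogeneous of degree zero, we see that the Laplacian of $S$ preserves smooth basic functions.

By Theorem \ref{teo-AR}, the closures of the leaves form a s.r.f. on $S$ with compact leaves. It has the same globally defined basic functions. On its open and dense principal part it is given by a riemannian submersion $\varpi$, and
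\[
\Delta(h\circ\varpi)=(\Delta h)\circ\varpi-d(h\circ\varpi)(\vec H)
\]
for compactly supported $h$, where $\vec H$ is the mean curvature field of the leaves. Hence $\vec H$ is basic.

For a s.r.f. with compact leaves and basic mean curvature, Lytchak and Radeschi \cite{LR} proved that $\Av$, which is the average over the leaves, maps smooth functions to smooth functions and commutes with the Laplacian. So $\Av$ is bounded on all Sobolev spaces.
\end{proof}

\textbf{Proof of item a).} We use the theorem of Andrews \cite{Andrews}. It says that a closed, smooth, strictly convex hypersurface moving by its affine normal stays smooth and strictly convex, and contracts to a point in finite time $T$. After rescaling about this point to constant volume, it converges to an ellipsoid.

Apply this to the hypersurface $\{F^*=1\}\subset V^*$. Let $u_t$ be the support functions of the evolving hypersurfaces. They are functions on $V$, homogeneous of degree one, and $u_0=F$.

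For such a function $u$, the adjugate of $D^2u$ at $x$ has the form $J(u)\,x\otimes x$. The flow is
\[
\partial_tu=\mathcal M(u),\qquad \mathcal M(u)=-J(u)^{-1/(m+1)} .
\]
Viewed on $S$, the operator $\mathcal M$ is elliptic on the open convex set $\mathcal U$ of functions $u$ for which $D^2u$ is positive definite on $V/\R x$ at every $x$. Taking the trace of the adjugate of $g^{-1}D^2u$ gives
\[
J(u)=\exp(a)\,F^{-2}\,\sigma_{m-1}(g^{-1}D^2u),
\]
where $\sigma_{m-1}$ is the elementary symmetric function of the eigenvalues. By Lemmas \ref{lem-eigen} and \ref{lem-det}, \emph{if $u\in\mathcal U$ is basic, then $\mathcal M(u)$ is basic}.

We claim that every $u_t$ is basic. The set of such $t$ is closed and contains $0$. Suppose that $u_{t_0}$ is basic, and put $v=\Av(u)$ and $w=u-v$. By Lemma \ref{lem-av}, $v$ is smooth in $(t,x)$ and $v_t\in\mathcal U$ on some interval $[t_0,t_1]$. There
\[
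\partial_tw=(I-\Av)\big(\mathcal M(u)-\mathcal M(v)\big)=(I-\Av)\,\mathcal Aw,
\]
where $\mathcal A=\int_0^1D\mathcal M(v+sw)\,ds$ is a linear operator of second order with smooth coefficients, whose second order coefficients are positive definite. Since $\Av(w)=0$, integration by parts gives
\[
\tfrac12\tfrac d{dt}\|w\|_{L^2}^2=\langle w,\mathcal Aw\rangle_{L^2}\le {\rm const}\,\|w\|_{L^2}^2 .
\]
As $w_{t_0}=0$, we get $w=0$ on $[t_0,t_1]$. This proves the claim.

The final point $\xi_0=\lim_{t\to T}u_t$ is therefore a basic linear function. So the support function of the limit ellipsoid, which is a limit of multiples of $u_t-\xi_0$, is basic. It has the form $\sqrt q+\xi_1$, with $\xi_1$ linear and $q(x)=\langle Ax,x\rangle$ positive definite. By Lemma \ref{lem-dual} we have $N_{-x}=N_x$, so $\sqrt q-\xi_1$ is basic too. Hence $q$ is basic.

This means that $(x,Ax)\in N$ for all $x$, that is, $A^{-1}\xi\in N^\xi$ for all $\xi$. Since $N^\xi$ is a linear subspace, $N$ is invariant under $(x,\xi)\mapsto(x+tA^{-1}\xi,\xi)$. This is the geodesic flow of $q$. \qed

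\subsection{Neighborhoods of isolated leaves}

We now prove item b). Let $L$ be an isolated leaf and $p\in L$. Let $E=TM|_L/TL$ be the normal bundle, with the Minkowski norms $|\cdot|$ dual to $F^*|_{\nu^*L}$. Let $\ell:E\to\nu^*L$ be the Legendre transformation and put $\Exp=e\circ\ell$. The group $\G$ acts on $E$ by linear bundle maps that preserve the norms and commute with $\ell$. By Corollary \ref{cor-focal}, $\Exp$ maps each $\G$-orbit into a leaf.

\smallskip
\emph{Step 1: the linear model.} Put $r=d(L,\cdot)$. By \cite{AJ} there is $\delta>0$ such that $r(\Exp\,v)=|v|$ for $v\in E_p$ with $|v|\le2\delta$. Both sides are $\G$-invariant, so the same holds in every fiber. Geodesics that minimize the distance from $L$ up to length $2\delta$ neither meet nor have focal points earlier. Hence $\Exp$ is a homeomorphism from $\{|v|<\delta\}$ onto the saturated tube $\mathcal T=\{r<\delta\}$, and a diffeomorphism off the zero section.

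The form $r\,dr$ is horizontal on $\mathcal T\setminus L$, and the flow of $DH(r\,dr)$ corresponds to the homotheties of $E$. By Lemma \ref{lem-osc}, the pullback of $\F$ extends to a partition $\F'$ of $E$ that is invariant under positive homotheties. The vertical fields of $\F$ induce smooth linear fields on $E$ tangent to $\F'$. So $\F'$ is a singular foliation, also along the zero section.

The flows of $\dim L$ such fields give norm preserving local trivializations $E|_P=P\times V$, where $V=E_p$ and $P$ is open in $L$. In them $\F'=P\times\F_V$, for a singular foliation $\F_V$ of $V$. The origin is a leaf of $\F_V$, the norm is basic, and all leaves have codimension at least two.

\smallskip
\emph{Step 2: a $C^1$ chart.} The map $\Exp$ need not be differentiable along $L$, so we correct it along the leaves. Use a smooth tubular neighborhood, inducing the identity on the normal bundle, to identify a neighborhood of $L$ with an open subset of $E$. Near $L$, choose an Ehresmann connection for the projection to $L$ whose horizontal spaces are tangent to $\F$. Such connections exist locally, and they can be glued by a partition of unity on $L$. Fix also a riemannian metric on $L$.

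For small $v\in E_x$, consider the short geodesic of $L$ from the projection of $\Exp\,v$ to $x$, parametrized on $[0,1]$. Let $\Theta_s(v)$ be the point at time $s$ of its horizontal lift starting at $\Exp\,v$. Put $\Theta=\Theta_1$.

Write $v=(x,tu)$ in a trivialization, with $|u|=1$. The point $\Exp\,v$ depends smoothly on $(t,x,u)$ up to $t=0$, where its velocity has normal component $u$. Horizontal lifts are tangent to the zero section. Therefore
\begin{equation}\label{eq-Theta}
\Theta_s(x,tu)=(x+t\,\theta_1,\ tu+t^2\theta_2),
\end{equation}
where $\theta_1,\theta_2$ are smooth functions of $(s,t,x,u)$ up to $t=0$, and $\theta_1=0$ for $s=1$. So $\Theta$ is a $C^1$ diffeomorphism near the zero section, is smooth off it, and has the identity as differential along it.

By \eqref{eq-Theta}, for small $t>0$ the differential of $\Theta_s$ is a bounded block triangular matrix with identity diagonal, up to an error $O(t)$. Hence the maps $\psi_s=\Theta_s\circ\Exp^{-1}$ are local diffeomorphisms on a neighborhood of $L$ with $L$ removed. They start at the identity and move each point along its leaf. So they are locally the flow of a time dependent vertical field. This has two consequences. First, $\Theta$ carries $\F'$ to $\F$. Second, by Lemma \ref{lem-adm} c),
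\begin{equation}\label{eq-psi}
K\circ(\psi_1)_*=K\quad\text{on }N
\end{equation}
for every admissible function $K$ on $T^*(\mathcal T\setminus L)$, wherever the left side is defined.

We define the new smooth structure by keeping the old one on $M\setminus Z$ and declaring $\Theta$ to be a diffeomorphism, for each isolated leaf. It defines the same $C^1$ structure, and $\F$ is a singular foliation for it.

\smallskip
\emph{Step 3: $\F_V$ is a s.F.f. on $(V,|\cdot|)$.} Use coordinates $(x,y;\zeta,\eta)$ on $T^*(P\times V)$. The conormal set of $\F'$ is $\{\zeta=0,\ (y,\eta)\in N_V\}$, where $N_V$ is the conormal set of $\F_V$. The function $H'=H\circ\Theta_*$ is admissible for small $y\ne0$. So is $H'(x,y;0,\eta)$ for $\eta\neq0$, since it has the same values on the conormal set. The flow of this last function keeps $x$ fixed. Hence $H'(p,y;0,\eta)$ is admissible for $\F_V$.

By Lemma \ref{lem-adm} b), the functions $H'(p,\lambda y;0,\eta)$ are admissible as well. By \eqref{eq-Theta}, as $\lambda\to0^+$ they converge in $C^\infty_{\rm loc}$ on $\{y\ne0,\ \eta\ne0\}$ to the hamiltonian $H_V(\eta)$ of $(V,|\cdot|)$. So a line that avoids the origin, and is orthogonal to one leaf, is orthogonal to all the leaves it meets.

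Now let $y\ne0$. At most two rays in $(N_V)_y$ give lines through the origin, and $\dim(N_V)_y\ge2$. Since $N_V$ is closed, the conclusion extends to these lines by approximation. Finally, every line through the origin is orthogonal to the leaves on its outgoing half, because the norm is basic, so it is one of the lines just considered. This completes Step 3.

\smallskip
\emph{Step 4: the metric.} By item a), $V$ has a positive definite admissible cometric $q^*(\eta)$. Average it over the compact group of linear maps that preserve $|\cdot|$ and $N_V$. Then $\G$ transports it to a euclidean structure $q$ on $E$, which is constant in the trivializations of Step 1. The function $q$ is basic, being the squared distance from the origin in each fiber.

Let $G_0$ be the cometric on $E$ that applies $q^*$ to the restriction of a covector to the fiber. It equals $q^*(\eta)$ in each trivialization, so it is admissible. Multiply it by a smooth nonnegative function of $q$ that equals $1$ near the zero section and is supported in $\{|v|<\delta/2\}$. Call the resulting admissible cometric $G_1$.

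Let $\theta$ be a cutoff function that equals $1$ near $L$ and is supported in the neighborhood where Step 2 applies. Let $W_i$ be compactly supported vertical fields, smooth in the new structure, that span $T_pL$. Put
\[
G_p=\theta\,\Theta_*G_1+(1-\theta)\,\Exp_*G_1+\sum_i\widehat W_i^{\,2}.
\]
This cometric is smooth in the new structure and positive definite at $p$. On $N$ it equals $\Theta_*G_1$ near $L$. By \eqref{eq-psi}, on $N$ it equals $\Exp_*G_1$ away from $L$. So it is admissible.

The support of $G_p$ lies over the saturation of a compact set, by the argument used for \eqref{eq-tube}. Over $M\setminus Z$, the ratio $G_p/H$ on $N\setminus0$ is $\G$-invariant. It extends continuously over $Z$, so it is bounded. The same bound holds over $Z$, since every nonzero conormal of an isolated leaf is a limit, along its geodesic, of elements of $N$ over $M\setminus Z$.

For $p\notin Z$ we use the cometric of Proposition \ref{prop-Gp}, which vanishes near $Z$ and so is smooth in the new structure. Mollifying $d(o,\cdot)$ in the new structure gives a smooth proper function $u$ with $F^*(du)\le2$. Lemma \ref{lem-complete} now provides a complete adapted metric. \qed

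\section{Proof of Corollary \ref{cor-equifocal}}\label{sec-cor}

For $z\in N\setminus0$, let $\mathcal V_z$ be the space of vectors $X_K(z)$, where $K$ vanishes on $N$. Then $d\Phi_1(\mathcal V_z)=\mathcal V_{\Phi_1(z)}$, and by Lemma \ref{lem-adm} c) we have $d\pi(\mathcal V_z)=T_{\pi(z)}L_{\pi(z)}$.

Let $L$ be a leaf of maximal dimension $k$. Near $L$, the set $N$ is locally cut out transversally by $k$ functions $\widehat W_i$, and the fields $X_{\widehat W_i}$ span $\mathcal V$. Let $v$ be a basic orthogonal field along a connected open set $U\subset L$, that is, one whose class in $TM/TL$ is invariant under holonomy. Holonomy preserves the quotient norms. So the Legendre transform $\sigma:U\to N$ of $v$ is invariant under holonomy too, which means that $T_z\sigma(U)=\mathcal V_z$.

By Corollary \ref{cor-focal}, the map $\exp(v)=e\circ\sigma$ takes values in one leaf $L'$. At every point its differential has image $d\pi\,d\Phi_1(\mathcal V_z)=TL'$. So it has constant rank $\dim L'$. \qed

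\begin{thebibliography}{99}

\bibitem{Alex} M. M. Alexandrino, \emph{Proofs of conjectures about singular riemannian foliations}, Geom. Dedicata \textbf{119} (2006), 219--234.

\bibitem{AAJ} M. M. Alexandrino, B. O. Alves and M. A. Javaloyes, \emph{On singular Finsler foliation}, Ann. Mat. Pura Appl. \textbf{198} (2019), 205--226; arXiv:1708.05457.

\bibitem{AAJ2} M. M. Alexandrino, B. O. Alves and M. A. Javaloyes, \emph{On equifocal Finsler submanifolds and analytic maps}, arXiv:2102.01257.

\bibitem{AC} M. M. Alexandrino and F. C. Caramello Jr., \emph{Leaf closures of Riemannian foliations: a survey on topological and geometric aspects of Killing foliations}, arXiv:2006.03164.

\bibitem{AL} M. M. Alexandrino and A. Lytchak, \emph{On smoothness of isometries between orbit spaces}, Riemannian geometry and applications, Proceedings RIGA 2011, 17--28.

\bibitem{AR0} M. M. Alexandrino and M. Radeschi, \emph{Smoothness of isometric flows on orbit spaces and applications}, Transform. Groups \textbf{22} (2017), 1--27.

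\bibitem{AR} M. M. Alexandrino and M. Radeschi, \emph{Closure of singular foliations: the proof of Molino's conjecture}, Compos. Math. \textbf{153} (2017), 2577--2590.

\bibitem{AT} M. M. Alexandrino and D. T\"oben, \emph{Equifocality of a singular riemannian foliation}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3271--3280.

\bibitem{AJ} B. Alves and M. A. Javaloyes, \emph{A note on the existence of tubular neighbourhoods on Finsler manifolds and minimization of orthogonal geodesics to a submanifold}, Proc. Amer. Math. Soc. \textbf{147} (2019), 369--376.

\bibitem{Andrews} B. Andrews, \emph{Contraction of convex hypersurfaces by their affine normal}, J. Differential Geom. \textbf{43} (1996), 207--230.

\bibitem{Hormander} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, second edition, Springer, 1990.

\bibitem{LR} A. Lytchak and M. Radeschi, \emph{Algebraic nature of singular Riemannian foliations in spheres}, J. Reine Angew. Math. \textbf{744} (2018), 265--273.

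\bibitem{Molino} P. Molino, \emph{Riemannian foliations}, Progress in Mathematics 73, Birkh\"auser, 1988.

\bibitem{NS} H. Nahari and T. Strobl, \emph{Singular Riemannian foliations and $\mathcal I$-Poisson manifolds}, arXiv:2210.17306.

\bibitem{Wilking} B. Wilking, \emph{A duality theorem for Riemannian foliations in nonnegative sectional curvature}, Geom. Funct. Anal. \textbf{17} (2007), 1297--1320.

\end{thebibliography}

\end{document}
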